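\documentclass[12pt, leqno]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\bF{{\mathbb F}}
\newcommand\bG{{\mathbb G}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\cA{{\mathcal A}}
\newcommand\cB{{\mathcal B}}
\newcommand\cC{{\mathcal C}}
\newcommand\cD{{\mathcal D}}
\newcommand\cE{{\mathcal E}}
\newcommand\cF{{\mathcal F}}
\newcommand\cG{{\mathcal G}}
\newcommand\cI{{\mathcal I}}
\newcommand\cL{{\mathcal L}}
\newcommand\cM{{\mathcal M}}
\newcommand\cQ{{\mathcal Q}}
\newcommand\cS{{\mathcal S}}
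\newcommand\cT{{\mathcal T}}
\newcommand\cU{{\mathcal U}}
\newcommand\cd{{\rm cd}}
\newcommand\hd{{\rm hd}}
\newcommand\idim{{\rm id}}
\newcommand\tors{{\rm tors}}
\newcommand\fmod{{\rm mod}}
\newcommand\Mod{{\rm Mod}}
\newcommand\Coker{{\rm Coker}}
\newcommand\Ext{{\rm Ext}}
\newcommand\Hom{{\rm Hom}}
\newcommand\Ker{{\rm Ker}}
\newcommand\Sh{{\rm Sh}}
\newcommand\Ver{{\rm Ver}}

\numberwithin{equation}{section}

\title[Homological dimension of Serre quotients]
{Homological dimension of arbitrary Serre quotients
of the category of commutative algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $\cC$ be the category of commutative algebraic groups over a field $k$. For every Serre subcategory $\cB$, we express the homological dimension of $\cC/\cB$ in terms of a relative cohomological dimension of the absolute Galois group. We compute the latter for all $\cB$ when $k$ is a local or global field; in the global case it obeys a local-global principle. Over every other infinite finitely generated field, some isogeny category has infinite homological dimension.
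\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field of characteristic $p \geq 0$, and $\cC$ the abelian category of commutative $k$-group schemes of finite type. Its homological dimension $\hd(\cC)$ was computed by Serre and Oort over algebraically closed fields \cite{Serre, Oort}, and by Milne over perfect fields \cite{Milne}. Brion extended their results to three families of quotients of $\cC$. For a set $S$ of primes, with complement $S'$, let $\cF_S$ (resp.~$\cE_S$) consist of the finite (resp.~finite \'etale) $S$-primary groups, and let $\cI$ consist of the infinitesimal groups. The main theorem of \cite{Brion} states that
\begin{align*}
\hd(\cC/\cF_S) &= \cd_{S'}(k) + 1 && \text{if $p = 0$ or $p \in S$,} \\
\hd(\cC/\cE_S) &= \max(2, \cd_{S'}(k) + 1) && \text{if $p > 0$ and $k$ is perfect,} \\
\hd(\cC/\cI) &= \max(2, \cd(k) + 1) && \text{if $p > 0$.}
\end{align*}

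For each prime $\ell$, these subcategories contain either all finite $\ell$-groups of multiplicative type, or only the trivial one. They also have a lifting property, on which the proofs rely. Both features are generally lost if one inverts only the isogenies with kernel $\bZ/2\bZ$, or divides by the subcategory generated by an elliptic curve.

This paper deals with \emph{all} Serre subcategories $\cB$ of $\cC$, over \emph{all} fields. Denote by $\cF$ and $\cU$ the subcategories of finite and of unipotent groups, and by $\cM_\ell$ that of finite $\ell$-primary groups of multiplicative type. Let $\Gamma$ be the absolute Galois group of $k$. The objects of $\cM_\ell$ killed by $\ell$ form a category equivalent to that of finite $\bF_\ell[\Gamma]$-modules. We let $\cd_\ell(k,\cB)$ be the homological dimension of its quotient by the objects lying in $\cB$, or $-1$ if this quotient is zero. Thus $\cd_\ell(k,0) = \cd_\ell(k)$. Put $\cd(k,\cB) := \sup_\ell \cd_\ell(k,\cB)$. Finally, consider the condition
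\begin{equation}\tag{$*$}
\text{$k$ is imperfect, and $\cB$ contains neither $\cU$ nor $\cM_p$,}
\end{equation}
and set
\[ \delta(\cB) := \begin{cases}
3 & \text{if $(*)$ holds and $\cB \cap \cU = 0$,} \\
1 & \text{if $(*)$ fails and $\cF \cap \cU \subset \cB$,} \\
2 & \text{otherwise.}
\end{cases} \]
In particular, $\delta(\cB) = 1$ when $p = 0$.

\begin{thmA}
Let $k$ be any field, and $\cB$ any Serre subcategory of $\cC$. Then either $\hd(\cC/\cB) = 0$, or
\[ \hd(\cC/\cB) = \max \big( \delta(\cB), \, \cd(k,\cB) + 1 \big). \]
The first case occurs if and only if $\cB$ contains all groups of finite exponent, and $\Ext^1_\cC(A,L)$ is torsion whenever $A \notin \cB$ is a simple abelian variety and $L \notin \cB$ is a simple torus or $\bG_a$.
\end{thmA}

The three formulas above are special cases. For a general $\cB$ it remains to evaluate $\cd(k,\cB)$. We do so for fields of cohomological dimension at most $1$ (Remark \ref{rem:one}), for non-archimedean local fields (Theorem \ref{thm:local}), and for global fields (Theorem \ref{thm:global}); we have no closed formula over an arbitrary field.

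To state the outcome for a global field $k$, let $v$ be a place with decomposition group $\Gamma_v$, and $\ell \neq p$ a prime. We say that $\cB$ \emph{misses $v$ at $\ell$} if there is a finite, non-injective $\bF_\ell[\Gamma_v]$-module $W$ such that
\[ H^1(\Gamma_v, \Hom(B,W)) = 0 \quad \text{for all $B \in \cB$ killed by $\ell$.} \]
We say that $\cB$ \emph{misses $v$} if it does so at some $\ell \neq p$. For a real place, this just means that every $B \in \cB$ killed by $2$ is free over $\bF_2[\Gamma_v]$.

\begin{thmB}
Let $k$ be a global field, and $\cB$ a Serre subcategory of $\cC$ which does not contain $\cF$. Then
\[ \hd(\cC/\cB) = \begin{cases}
\infty & \text{if $\cB$ misses a real place,} \\
2 & \text{if $\cB$ misses no place and $\delta(\cB) \leq 2$,} \\
3 & \text{otherwise.}
\end{cases} \]
\end{thmB}

If $\cB$ contains $\cF$, then $\cd(k,\cB) = -1$ and Theorem A is already explicit. For example, $\hd(\cC) = \infty$ over $\bQ$, but inverting the isogenies with kernel $\bZ/2\bZ$ brings the dimension down to $3$ (Example \ref{ex:Q}).

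In connection with a question of Oort \cite[II.15.2]{Oort}, Brion showed that the lifting property implies
\begin{equation}\label{eqn:oort}
\hd(\cC/\cB) \leq \hd(\cC)
\end{equation}
(see \cite[Prop.~2.16]{Brion}). Our last result concerns this inequality for arbitrary $\cB$. Let $k(\ell)$ denote the maximal Galois pro-$\ell$ extension of $k$.

\begin{thmC}
\begin{enumerate}
\item[{\rm (i)}] If $\cd_\ell(k(\ell)) \leq 1$ for all $\ell$, then (\ref{eqn:oort}) holds for all $\cB$. The converse is true when $\cd(k) \leq 2$.
\item[{\rm (ii)}] If $k$ is finitely generated, and neither finite nor global, then $\hd(\cC/\cB) = \infty$ for some $\cB$ generated by a finite \'etale group.
\end{enumerate}
\end{thmC}

A finitely generated field which is not formally real has finite cohomological dimension. So, over such a field, (\ref{eqn:oort}) holds for all $\cB$ exactly when the field is finite or global. The condition in (i) is akin to conjectures of Bogomolov and Koenigsmann, discussed in \cite{CGR}.

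We replace the lifting property with perpendicular objects, in the spirit of Gabriel \cite[Chap.~III]{Gabriel} and Geigle--Lenzing \cite{GL}. The reduction to torsion groups is taken from \cite{Brion}. Over imperfect fields, affine groups were studied by Schoeller and Takeuchi \cite{Schoeller, Takeuchi}, and extensions by $\bG_a$ by Hazewinkel and Oort \cite{HO}. For affine groups over a separably closed imperfect field, the value $3$ is stated without proof by Kraft \cite[p.~75]{Kraft}; see \cite[Rem.~3.11]{Brion}.

Section \ref{sec:prel} collects general facts on quotient categories and on modules over profinite groups. Theorems A, B and C are proved in Sections \ref{sec:groups}, \ref{sec:arith} and \ref{sec:comp} respectively.

\section{Preliminaries on quotient categories}
\label{sec:prel}

\subsection{Extension groups in a quotient}

Let $\cA$ be an abelian category and $\cB$ a Serre subcategory. Extension groups are those of Yoneda, or equivalently groups of morphisms in $D^b(\cA)$. By \cite[Thm.~3.2]{Miyachi}, $D^b(\cA/\cB)$ is the Verdier quotient of $D^b(\cA)$ by the subcategory $D^b_\cB(\cA)$ of complexes with cohomology in $\cB$.

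\begin{lemma}\label{lem:formal}
\begin{enumerate}
\item[{\rm (i)}] Let $(Y_\alpha)$ be a filtered direct system in $\cA$ such that $\varinjlim \Ext^i_\cA(B,Y_\alpha) = 0$ for all $B \in \cB$ and $i \geq 0$. Then, for all $X$ and $i$,
\[ \varinjlim \Ext^i_\cA(X,Y_\alpha) \cong \varinjlim \Ext^i_{\cA/\cB}(X,Y_\alpha). \]
\item[{\rm (ii)}] If $\hd(\cA) \leq 1$, then $\hd(\cA/\cB) \leq 1$.
\item[{\rm (iii)}] Let $F : \cA \to \cA'$ be an exact functor with an exact right adjoint $G$, and $\cB' \subset \cA'$ a Serre subcategory with $F(\cB) \subset \cB'$ and $G(\cB') \subset \cB$. Then $\Ext^i_{\cA'/\cB'}(FX,Y) \cong \Ext^i_{\cA/\cB}(X,GY)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The cohomological functor $\varinjlim \Hom(-,Y_\alpha[i])$ vanishes on $D^b_\cB(\cA)$. Hence it inverts every morphism $X' \to X$ with cone in that subcategory. Morphisms from $X$ in the Verdier quotient are computed by a direct limit over these $X'$, and the two limits commute.

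(ii) An abelian category has homological dimension at most $1$ if and only if every object of its bounded derived category is the sum of its shifted cohomology objects. This passes to the Verdier quotient.

(iii) The two functors, the unit and the counit descend to the quotients, and then to their derived categories.
\end{proof}

\subsection{Modules over a profinite group}

In this subsection, $\Gamma$ is any profinite group and $\ell$ is a prime. A \emph{module} is a discrete $\bF_\ell[\Gamma]$-module. These form a category $\Mod(\Gamma)$, and the finite ones form $\fmod(\Gamma)$. For $X$ finite, the extension groups in $\Mod(\Gamma)$ are
\[ \Ext^i_\Gamma(X,M) = H^i(\Gamma,\Hom(X,M)). \]
The injective dimension $\idim_\Gamma(M)$ can be tested on finite modules $X$; we put $\idim_\Gamma(0) = -1$.

\begin{definition}
Let $\cS$ be a Serre subcategory of $\fmod(\Gamma)$. We set $\cd_\ell(\Gamma,\cS) := \hd(\fmod(\Gamma)/\cS)$, or $-1$ if $\cS = \fmod(\Gamma)$. A module $M$ is \emph{$\cS$-local} if $\Ext^i_\Gamma(B,M) = 0$ for all $B \in \cS$ and $i \geq 0$.
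\end{definition}

Let $\vec\cS$ consist of the unions of modules in $\cS$, and $\cQ := \Mod(\Gamma)/\vec\cS$. By the duals of \cite[\S 2.3, Lem.~2.15]{Brion}, $\cQ$ is the ind category of $\fmod(\Gamma)/\cS$; both have the same homological dimension, and the same extension groups between finite modules. Moreover, $\Ext^i_\cQ(X,-)$ commutes with filtered direct limits for $X$ finite. So Lemma \ref{lem:formal} (i), applied to the finite submodules of an $\cS$-local module $M$, gives
\begin{equation}\label{eqn:loc}
\Ext^i_\Gamma(X,M) \cong \Ext^i_\cQ(X,M) \quad (X \text{ finite}).
\end{equation}
In particular, $\idim_\Gamma(M) \leq \cd_\ell(\Gamma,\cS)$.

\begin{lemma}\label{lem:integral}
Let $\cA$ be the category of all finite $\ell$-primary discrete $\Gamma$-modules, $\cB$ a Serre subcategory, and $\cS := \cB \cap \fmod(\Gamma)$. Then $\hd(\cA/\cB) = \cd_\ell(\Gamma,\cS) + 1$.
\end{lemma}

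\begin{proof}
The ind category $\cG$ of $\cA/\cB$ is a quotient of the category of discrete $\ell$-primary $\Gamma$-modules, and its objects killed by $\ell$ form the category $\cQ$. Every injective of $\cG$ is the image of an injective $\ell$-primary module, and hence is $\ell$-divisible.

Let $Y = \bF_\ell[\Gamma/H]$ with $H$ open, and $\tilde Y := (\bQ_\ell/\bZ_\ell)[\Gamma/H]$. If $I^\bullet$ is an injective resolution of $\tilde Y$ in $\cG$, then by divisibility $I^\bullet[\ell]$ is an injective resolution of $Y$ in $\cQ$. Thus $\Ext^i_\cG(X,\tilde Y) = \Ext^i_\cQ(X,Y)$ for $X \in \fmod(\Gamma)$. Multiplication by $\ell$ on $\tilde Y$ now yields exact sequences
\[ 0 \to \Ext^{i-1}_\cQ(X,Y) \to \Ext^i_\cG(X,Y) \to \Ext^i_\cQ(X,Y) \to 0. \]
It remains to note that both dimensions can be tested on such pairs $(X,Y)$. Indeed, every object of $\cA$ is filtered by objects of $\fmod(\Gamma)$. Each of these is a direct summand of the module induced from its restriction to the preimage $H$ of a Sylow $\ell$-subgroup of the image of $\Gamma$; this induced module is filtered by copies of $\bF_\ell[\Gamma/H]$.
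\end{proof}

\begin{proposition}\label{prop:key}
Assume that $\Gamma$ has a closed normal subgroup $N$ such that $\Gamma/N$ is pro-$\ell$ and $\cd_\ell(N) \leq 1$. Then every finite module $Y$ has a morphism to an $\cS$-local module, with kernel and cokernel in $\vec\cS$. Consequently,
\[ \cd_\ell(\Gamma,\cS) = \sup \{ \idim_\Gamma(M) : M \text{ is $\cS$-local} \} \leq \cd_\ell(\Gamma). \]
\end{proposition}

\begin{proof}
By \cite[III.2]{Gabriel}, there is a morphism $Y \to M$ with kernel and cokernel in $\vec\cS$, such that $\Ext^i_\Gamma(B,M) = 0$ for $B \in \cS$ and $i = 0,1$. Let $H$ be an open subgroup containing $N$. Then $B \otimes \bF_\ell[\Gamma/H]$ is filtered by copies of $B$. By Shapiro's lemma, $\Ext^i_H(B,M) = 0$ for $i = 0,1$. In the limit over $H$ we get $\Ext^i_N(B,M) = 0$ for $i = 0,1$, hence for all $i$. By the Hochschild--Serre spectral sequence, $M$ is $\cS$-local. The formula follows from (\ref{eqn:loc}), as $Y \cong M$ in $\cQ$.
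\end{proof}

\begin{lemma}\label{lem:zero}
We have $\cd_\ell(\Gamma,\cS) \geq 1$ if and only if some simple module $V \notin \cS$ is not injective. In particular, this holds if $\cS \neq \fmod(\Gamma)$ and $\ell^\infty$ divides the order of $\Gamma$.
\end{lemma}

\begin{proof}
An injective simple module $V \notin \cS$ is $\cS$-local, hence injective in $\cQ$. This gives one implication. If $V \notin \cS$ is not injective, then its injective hull $I$ over some finite quotient of $\Gamma$ is not simple. Group algebras being symmetric, the top of $I$ is $V$. So $I$ has no nonzero quotient in $\cS$, and $\Hom_\cQ(I,V) = \Hom_\Gamma(I,V)$. Hence $V \to I$ does not split in $\cQ$. Finally, the dimension of a finite injective module is divisible by every power of $\ell$ which divides the order of $\Gamma$.
\end{proof}

\begin{remark}\label{rem:one}
If $\cd_\ell(\Gamma) \leq 1$, then Proposition \ref{prop:key} applies with $N = \Gamma$. So $\cd_\ell(\Gamma,\cS) \leq 1$, and Lemma \ref{lem:zero} gives the exact value. This covers $\cd_p(k,\cB)$ for every field of characteristic $p > 0$.
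\end{remark}

\section{Quotient categories of algebraic groups}
\label{sec:groups}

\subsection{Reduction to torsion groups}

We return to the notation of the introduction, and let $k_s \subset \bar k$ be separable and algebraic closures of $k$. Let $\cL$, $\cM$, $\cC_\tors$ and $\cC_\ell$ consist respectively of the groups which are affine, of multiplicative type, of finite exponent, and killed by a power of $\ell$. For a Serre subcategory $\cD$ of $\cC$, we abbreviate $\cD/(\cD \cap \cB)$ to $\cD/\cB$; this is a full subcategory of $\cC/\cB$.

The functor $M \mapsto \Hom(X^*(M),\bQ/\bZ)$ identifies $\cM_\ell$ with the category of finite $\ell$-primary $\Gamma$-modules. For $\ell \neq p$ we have $\cC_\ell = \cM_\ell$, and we use the equivalence $M \mapsto M(k_s)$ instead. By Lemma \ref{lem:integral},
\begin{equation}\label{eqn:M}
\hd(\cM_\ell/\cB) = \cd_\ell(k,\cB) + 1 \quad \text{for all } \ell.
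\end{equation}

\begin{lemma}\label{lem:red}
\begin{enumerate}
\item[{\rm (i)}] $\hd(\cC/\cB) = \max(\varepsilon, \sup_\ell \hd(\cC_\ell/\cB))$ for some $\varepsilon \in \{0,1\}$.
\item[{\rm (ii)}] If $\cC_\tors \subset \cB$, then $\hd(\cC/\cB) = 0$ if and only if $\Ext^1_\cC(A,L)$ is torsion for all $A$, $L$ as in Theorem A.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The category $\cA := \cC/\cB$ is artinian, and hence
\[ \hd(\cA) = \max(\hd(\cA_\tors), \hd(\cA/\cA_\tors)) \]
by \cite[Prop.~2.5, Thm.~2.22]{Brion}. If $G$ is killed by $n$ in $\cA$, then $G \cong G/nG$ in $\cA$. So $\cA_\tors$ is the direct sum of the $\cC_\ell/\cB$. Also, $\cA/\cA_\tors$ is a Serre quotient of $\cC/\cF$, and $\hd(\cC/\cF) = 1$ by \cite{Brion-II}. Now apply Lemma \ref{lem:formal} (ii).

(ii) Extension groups in $\cC/\cC_\tors$ are those of $\cC$ tensored with $\bQ$ \cite[Lem.~2.21]{Brion}. By Chevalley's theorem, every object of $\cC/\cC_\tors$ is an extension of a sum of simple abelian varieties by a sum of simple tori and copies of $\bG_a$. Modulo $\cB$, we may discard the summands which lie in $\cB$. If the stated groups are torsion, the remaining extension splits, so $\cC/\cB$ is semisimple. Conversely, a non-split extension of $A$ by $L$ in $\cC/\cC_\tors$ has no composition factor in $\cB$, and so remains non-split in $\cC/\cB$.
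\end{proof}

It remains to study $\cC_p/\cB$. We assume that $p > 0$ until the proof of Theorem A. Every $G \in \cL$ is a canonical extension of a unipotent group $G^u$ by a group $G^m$ of multiplicative type, and $\cL = \cM \times \cU$ when $k$ is perfect \cite[IV.3.1]{DG}. Moreover, $\cC_p$ consists of the affine $G$ with $G^m \in \cM_p$ \cite[Lem.~3.2]{Brion}. The functors $G \mapsto G^u$ and $G \mapsto G^m$ are exact, as one checks over $\bar k$, and adjoint to the inclusions. For $\cD = \cL$ or $\cC_p$, Lemma \ref{lem:formal} (iii) thus gives
\begin{equation}\label{eqn:tri}
\begin{split}
\Ext^i_{\cD/\cB}(G,U) &= \Ext^i_{\cU/\cB}(G^u,U) \qquad (U \in \cU), \\
\Ext^i_{\cD/\cB}(M,G) &= \Ext^i_{(\cD \cap \cM)/\cB}(M,G^m) \qquad (M \in \cD \cap \cM).
\end{split}
\end{equation}

\subsection{Unipotent groups}

Every unipotent group is filtered by subgroups of $\bG_a$, and $\bG_a/K \cong \bG_a$ for every finite subgroup $K$ \cite[IV.2]{DG}. Thus, either $\cU \subset \cB$, or $\cB \cap \cU \subset \cF$. The simple unipotent groups are $\alpha_p$ and the simple \'etale $p$-groups. Each is isomorphic to its Frobenius twist. So the exact functor $G \mapsto G^{(p)}$ and the Verschiebung $\Ver_G : G^{(p)} \to G$ descend to $\cL/(\cB \cap \cU)$. We call a unipotent group \emph{$\cB$-split} if it is an iterated extension of copies of $\bG_a$ in $\cU/\cB$.

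\begin{proposition}\label{prop:unip}
Assume that $\cU \not\subset \cB$.
\begin{enumerate}
\item[{\rm (i)}] If $H$ is $\cB$-split, then $\Ext^i_{\cU/\cB}(-,H) = 0$ for $i \geq 2$.
\item[{\rm (ii)}] $\hd(\cU/\cB)$ equals $1$ if $\cF \cap \cU \subset \cB$, and $2$ otherwise.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) We may take $H = \bG_a$. Suppose first that $\cB = 0$. The assertion is equivalent to the surjectivity of $\Ext^1_\cU(G,\bG_a) \to \Ext^1_\cU(G',\bG_a)$ for all $G' \subset G$. It holds over $\bar k$, by \cite[V.1.5]{DG} or the proof of \cite[Thm.~3.14]{Brion}. But $\Ext^1_\cU(G,\bG_a)$ is the $k$-vector space of symmetric $2$-cocycles modulo coboundaries, which commutes with field extensions. So the assertion descends to $k$ (compare \cite{HO}).

In general, consider the direct system of the $\bG_a/K$, where $K \in \cB$. Its terms are isomorphic to $\bG_a$, and its transition maps are invertible modulo $\cB$. So it suffices to check the assumption of Lemma \ref{lem:formal} (i), and we may take $B$ simple. This is clear for $i = 0$, and has just been done for $i \geq 2$. For $i = 1$, we must show that any extension
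\[ 0 \to \bG_a \to E \to B \to 0 \]
splits after dividing $\bG_a$ by a subgroup in $\cB$. If $B = \alpha_p$, choose a Frobenius kernel $E_n$ such that $E/E_n$ is smooth. Then $E_n$ maps onto $B$, and we divide by $E_n \cap \bG_a = \alpha_{p^n}$. If $B$ is \'etale, then $pE \subset \bG_a$ is a quotient of $B$. After dividing by it, the $k_s$-points form an extension of $\bF_p[\Gamma]$-modules. This splits, as $H^1(\Gamma,\Hom(B(k_s),k_s)) = 0$ by Galois descent and the additive Hilbert 90.

(ii) By (i), every subgroup of $\bG_a$ has injective dimension at most $2$ in $\cU/\cB$. So $\hd(\cU/\cB) \leq 2$. If $\cF \cap \cU \subset \cB$, every object is $\cB$-split and the bound improves to $1$.

For a self-extension $\eta$ of $\bG_a$ in $\cU/\cB$, the Verschiebung of the middle term induces a morphism $v(\eta) : \bG_a^{(p)} \to \bG_a$, because $\Ver_{\bG_a} = 0$. By naturality, $v(f_*\eta) = f \circ v(\eta)$ for any endomorphism $f$ of $\bG_a$. If $w$ is the class of the Witt group of length $2$, then $v(w)$ is an isomorphism; in particular $w \neq 0$. Now suppose that $\cF \cap \cU \not\subset \cB$, and choose an exact sequence
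\[ 0 \to K \to \bG_a \stackrel{f}{\to} \bG_a \to 0 \]
with $K \notin \cB$. If $\Ext^2_{\cU/\cB}(\bG_a,K) = 0$, then $w = f_*\eta$ for some $\eta$, so $f$ has a section and $K$ is a direct summand of $\bG_a$ in $\cU/\cB$. But $\Hom_{\cU/\cB}(\bG_a,K) = 0$, since $\bG_a$ has no nonzero finite quotient. This is a contradiction.
\end{proof}

\subsection{Extensions of unipotent groups by tori}

In this subsection we assume that $\cB \subset \cF \cap \cU$, and we fix a torus $T$.

\begin{proposition}\label{prop:tori}
Let $n = 3$ if $\cB = 0$, and $n = 2$ otherwise. Then $\Ext^i_{\cL/\cB}(U,T) = 0$ for all $U \in \cU$ and $i \geq n$.
\end{proposition}

The proof uses the Weil restriction $R_{k'/k}$ along finite purely inseparable extensions. This functor preserves smoothness, and exact sequences of smooth affine groups \cite[A.5]{CGP}. On \'etale groups it is quasi-inverse to base change. Set
\[ P_{k'/k} := R_{k'/k}(T_{k'})/T. \]
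This is a smooth connected unipotent group. Its group of $\bar k$-points is $(1 + \mathfrak m)^{\dim T}$, where $\mathfrak m$ is the nilradical of $k' \otimes_k \bar k$.

\begin{lemma}\label{lem:weil}
Assume that $\cB$ consists of \'etale groups. Let $K/k$ be purely inseparable, and $\cB_K \subset \cL_K$ the base change of $\cB$. For $G \in \cL$, we have
\[ \varinjlim \Ext^i_{\cL/\cB}(G,R_{k'/k}(T_{k'})) \cong \Ext^i_{\cL_K/\cB_K}(G_K,T_K), \]
where $k'$ runs over the finite subextensions. The natural map from $\Ext^i_{\cL/\cB}(G,T)$ to the left side corresponds to base change.
\end{lemma}

\begin{proof}
Every object of $\cL_{k'}$ embeds in a smooth one, namely the unit group of a commutative matrix algebra, and quotients of smooth groups are smooth. So $R_{k'/k}$ has a right derived functor $D^b(\cL_{k'}) \to D^b(\cL)$, computed on complexes of smooth groups, and right adjoint to base change \cite[\S 15]{Keller}. These two functors exchange $\cB$ and $\cB_{k'}$, so the adjunction descends to the Verdier quotients. This settles the case where $K/k$ is finite. The general case follows, since any finite diagram in $\cL_K$ is defined over some $k'$, and base change is exact and faithful.
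\end{proof}

\begin{lemma}\label{lem:split}
If $\cB$ contains a simple \'etale group $B$, then $P_{k'/k}$ is $\cB$-split.
\end{lemma}

\begin{proof}
For $k \subset k_1 \subset k'$, there is an exact sequence
\[ 0 \to P_{k_1/k} \to P_{k'/k} \to R_{k_1/k}(P_{k'/k_1}) \to 0, \]
and $R_{k_1/k}$ preserves split unipotent groups. So it suffices to prove the following when $k' = k(a^{1/p})$ has degree $p$: the group $P := P_{k'/k}$ has a subgroup $E$, a quotient of a power of $B$, such that $P/E$ is split.

By \cite[VI.5.3]{Oesterle}, $R_{k'/k}(\bG_m)/\bG_m$ is the subgroup of $\bG_a^p$ with equation $\sum_{i=0}^{p-1} a^i x_i^p = x_{p-1}$. Thus, with $d := \dim T$,
\[ P_{k_s} = \Ker(q - \lambda : \bG_a^{pd} \to \bG_a^d), \]
where $\lambda$ is linear, $q$ is additive, and $q(sx) = s^p q(x)$ for scalars $s$. Moreover, $\lambda$ maps $P_{k_s}$ onto $\bG_a^d$.

Consider the $k$-group $H := \underline{\Hom}(B,P)$. Over a finite Galois extension $L$ which splits $B$ and $T$, it is a power of $R_{k'/k}(\bG_m)/\bG_m$, hence unirational. As the trace $R_{L/k}(H_L) \to H$ is surjective, $H$ is unirational over the infinite field $k$. So $\Hom(B,P)$ is dense in $H_{k_s}$. Evaluating at a nonzero point of $B(k_s)$, we see that the images of the $k$-morphisms $B \to P$ have dense union in $P_{k_s}$. We may thus choose points $y_1, \ldots, y_d$ in this union such that the $\lambda(y_j)$ form a basis of $k_s^d$. Let $E$ be a finite sum of such images which contains the $y_j$.

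Let $\Lambda \subset \bG_a^{pd}$ be the linear span of the $y_j$. We have
\[ (q - \lambda) \Big( \sum s_j y_j \Big) = \sum (s_j^p - s_j) \lambda(y_j). \]
Hence $\Lambda + P_{k_s} = \bG_a^{pd}$ and $\Lambda \cap P_{k_s} = \sum \bF_p y_j$ as group schemes. So $(P/E)_{k_s}$ is a quotient of the vector group $\bG_a^{pd}/\Lambda$, and is split. Then $P/E$ is split as well \cite[Thm.~B.3.4]{CGP}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tori}]
Using the sequences $0 \to K \to \bG_a \to \bG_a \to 0$, we reduce to $U = \bG_a$. Write $e^i(G) := \Ext^i_{\cL/\cB}(\bG_a,G)$. For unipotent $G$, this may be computed in $\cU/\cB$ by (\ref{eqn:tri}).

Suppose first that $\alpha_p \notin \cB$. Apply Lemma \ref{lem:weil} with $K = k^{1/p}$, and identify $K$ with $k$ by $x \mapsto x^p$. We get an exact sequence
\[ e^i(T) \longrightarrow \Ext^i_{\cL/\cB}(\bG_a^{(p)},T^{(p)}) \longrightarrow \varinjlim e^i(P_{k'/k}), \]
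whose first map is $\xi \mapsto \xi^{(p)}$. This map is zero, since $\Ver_T \circ \xi^{(p)} = \xi \circ \Ver_{\bG_a} = 0$ and $\Ver_T$ is an isomorphism. The middle term is isomorphic to $e^i(T)$, which therefore embeds in $\varinjlim e^i(P_{k'/k})$. By Proposition \ref{prop:unip} and Lemma \ref{lem:split}, this limit vanishes for $i \geq n$.

Now suppose that $\alpha_p \in \cB$, and let $K$ be the perfect closure of $k$. By Lemma \ref{lem:weil} for the zero subcategory, $\varinjlim \Ext^i_\cL(U,R_{k'/k}(T_{k'})) = 0$ for all $U \in \cU$ and all $i$. The same holds in $\cL/\cB$ by Lemma \ref{lem:formal} (i). Hence
\[ e^{i+1}(T) \cong \varinjlim e^i(P_{k'/k}). \]
Every connected unipotent group is $\cB$-split, as its quotient by a large Frobenius kernel is split. So the limit vanishes for $i \geq 2$. For $i = 1$, given $k'$, choose a finite subextension $k''$ of $K$ with $k' = k(k''^p)$. On $\bar k$-points one sees that $p P_{k''/k} = P_{k'/k}$, and that the kernel of $p$ on $P_{k''/k}$ is connected: the $x \in k'' \otimes_k \bar k$ with $x^p = 0$ form a linear subspace. So the first of the maps
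\[ e^1(P_{k''/k}) \longrightarrow e^1(P_{k'/k}) \longrightarrow e^1(P_{k''/k}) \]
is surjective. Their composite is multiplication by $p$, which is zero. Thus the second map, which is the transition map, is zero.
\end{proof}

\subsection{Homological dimension of the $p$-primary part}

The Serre subcategory $\cB$ is again arbitrary.

\begin{proposition}\label{prop:mixed}
Assume $(*)$. The largest $i$ such that $\Ext^i_{\cC_p/\cB}(U,M) \neq 0$ for some $U \in \cU$ and $M \in \cM_p$ is $\delta(\cB)$.
\end{proposition}

\begin{proof}
Let $\cA := \cC_p/\cB$ and $\cA' := \cC_p/(\cB \cap \cU)$. Then $\cA$ is the quotient of $\cA'$ by the essential image of $\cB \cap \cM_p$. If a filtered system $(M_\alpha)$ in $\cM_p$ satisfies
\begin{equation}\label{eqn:perp}
\varinjlim \Ext^i_{\cM_p}(B,M_\alpha) = 0 \quad (B \in \cB \cap \cM_p, \ i \geq 0),
\end{equation}
then (\ref{eqn:tri}) and Lemma \ref{lem:formal} (i) give
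\begin{equation}\label{eqn:AA}
\varinjlim \Ext^i_\cA(U,M_\alpha) = \varinjlim \Ext^i_{\cA'}(U,M_\alpha).
\end{equation}

\emph{Upper bound.} Since $\cA'$ is the $p$-primary torsion subcategory of $\cL/(\cB \cap \cU)$, its extension groups can be computed in the latter category \cite[Lem.~2.19 and proof of Prop.~2.16]{Brion}. Each $M \in \cM_p$ is the kernel of an isogeny of tori. So Proposition \ref{prop:tori} yields $\Ext^i_{\cA'}(U,M) = 0$ for $i > \delta(\cB)$.

To pass to $\cA$, we may assume that $pM = 0$. As $\cd_p(k) \leq 1$, Proposition \ref{prop:key} provides a morphism from $M$ to a local module $M_\infty$, invertible modulo $\cB$. Let the $M_\alpha$ be the finite submodules of $M_\infty$ which contain the image of $M$. For $B$ simple, the limit in (\ref{eqn:perp}) is the abutment of a spectral sequence with terms $H^r(\Gamma,\Ext^s_\bZ(B,M_\infty))$ \cite[proof of Lem.~3.10]{Brion}. These vanish, since $\Ext^1_\bZ(B,M_\infty) \cong \Hom(B,M_\infty)$. So (\ref{eqn:AA}) holds, and its left side is $\Ext^i_\cA(U,M)$.

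\emph{Lower bound.} Choose a simple $V \in \cM_p$ outside $\cB$. Let $I$ be its injective hull among discrete $p$-primary $\Gamma$-modules, and let the $M_\alpha$ now be the finite submodules of $I$ containing $V$. Then (\ref{eqn:perp}) holds; denote the group (\ref{eqn:AA}) by $E^i(U)$. If $\Ext^{i+1}_\cA(U,-)$ vanishes on $\cM_p$, then $E^i(U)$ is $p$-divisible, because $I$ is. Being killed by a power of $p$, it is then zero. So it suffices to show that the functor $E^{\delta(\cB) - 1}$ is nonzero.

Let $k'/k$ be purely inseparable of degree $p$, and $G := R_{k'/k}(V_{k'})$. Over $k_s$, this is a power of $R_{k'/k}(\mu_p)$, which is an extension of $R_{k'/k}(\bG_m)/\bG_m$ by $\mu_p$. So $U := G/V$ is unipotent of positive dimension. By adjunction, $G$ has no nonzero unipotent subgroup. A retraction $G \to V$ in $\cA'$ would be represented by a retraction $G' \to V$ in $\cC$, where $V \subset G' \subset G$ and $G/G'$ is finite; its kernel would be unipotent of positive dimension. Hence $\Ext^1_{\cA'}(U,V) \neq 0$. This group embeds in $E^1(U)$, since $\Hom_{\cA'}(U,M_\alpha/V) = 0$. So $E^1 \neq 0$, which settles the case $\delta(\cB) = 2$.

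Finally, let $\delta(\cB) = 3$, so that $\cA' = \cC_p$. An extension of $\bG_a$ by a torus splits over $k_s$, as line bundles on the affine line are trivial and units on the plane are constant. The splitting is unique, and so descends to $k$. Embedding $M_\alpha$ in a torus, we obtain $E^1(\bG_a) = 0$. If also $E^2(\bG_a) = 0$, then $E^1$ vanishes on all subgroups of $\bG_a$, hence on $\cU$, a contradiction. Thus $E^2 \neq 0$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $p > 0$. By (\ref{eqn:tri}), the only extension groups which contribute to $\hd(\cC_p/\cB)$ are those of $\cU/\cB$, those of $\cM_p/\cB$, and the $\Ext^i(U,M)$ with $U \in \cU$, $M \in \cM_p$. The last ones vanish if $(*)$ fails. So Propositions \ref{prop:unip} and \ref{prop:mixed} give
\[ \hd(\cC_p/\cB) = \begin{cases}
\max(\delta(\cB), \hd(\cM_p/\cB)) & \text{if } \cU \not\subset \cB, \\
\hd(\cM_p/\cB) & \text{if } \cU \subset \cB.
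\end{cases} \]
In the second case $\delta(\cB) = 1$, as in characteristic $0$. For any $p$, it now follows from (\ref{eqn:M}) that $\sup_\ell \hd(\cC_\ell/\cB) = \max(\delta(\cB), \cd(k,\cB) + 1)$ whenever $\cC_\tors \not\subset \cB$. If $\cC_\tors \subset \cB$, then $\delta(\cB) = 1$ and $\cd(k,\cB) = -1$. In both cases, Lemma \ref{lem:red} completes the proof.
\end{proof}

\section{Local and global fields}
\label{sec:arith}

Throughout this section $\ell \neq p$, modules are $\bF_\ell$-modules, and $X(1) := X \otimes \mu_\ell$.

\subsection{Local fields}

Let $F$ be a non-archimedean local field of characteristic $p$, with residue characteristic $r$ and absolute Galois group $D$. For finite modules $X$, $Y$, Tate duality gives
\begin{equation}\label{eqn:tate}
\Ext^i_D(X,Y)^* \cong \Ext^{2-i}_D(Y,X(1)),
\end{equation}
and these groups are finite. In particular, every nonzero finite module has injective dimension $2$. For a finite module $A$, the dimensions $h^i$ of the $H^i(D,A)$ satisfy
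\begin{equation}\label{eqn:euler}
h^1 - h^0 - h^2 = \begin{cases} [F:\bQ_\ell] \dim A & \text{if } r = \ell, \\ 0 & \text{otherwise} \end{cases}
\end{equation}
(see \cite[VII.2, VII.3]{NSW}). So $h^1 = 0$ forces $h^0 = h^2 = 0$.

Let $D_n \subset D$ correspond to the unramified extension of degree $\ell^n$, and $N := \bigcap D_n$. Then $D/N \cong \bZ_\ell$ and $\cd_\ell(N) \leq 1$. Any finite diagram of finite $N$-modules extends to $D_n$ for $n \gg 0$, and two such extensions agree for a larger $n$.

Assume for the moment that $r \neq \ell$. Then $N$ has a normal series with factors a group of order prime to $\ell$, the group $\bZ_\ell(1)$, and another group of order prime to $\ell$. Hence $H^1(N,A)$ is the group of coinvariants of $A(-1)$. Equivalently,
\begin{equation}\label{eqn:serre}
\Ext^1_N(X,Y)^* \cong \Hom_N(Y,X(1))
\end{equation}
for finite $N$-modules $X$, $Y$. By Gabriel's criterion \cite[Thm.~1.7.1]{CK}, it follows that every finite $N$-module is a direct sum of uniserial ones. A uniserial module with top $V$ has successive composition factors $V, V(1), V(2), \ldots$ Of two such modules, the shorter is a quotient of the longer, since both are quotients of the projective cover of $V$ over a finite quotient of $N$.

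\begin{proposition}\label{prop:finite}
For any $r$, let $\cS$ be a set of finite $D$-modules, and $M$ a $D$-module with $\Ext^1_D(B,M) = 0$ for all $B \in \cS$. If $\idim_D(M) = 2$, then there is a finite $D$-module $W \neq 0$ with $\Ext^1_D(B,W) = 0$ for all $B \in \cS$.
\end{proposition}

\begin{proof}
Let $B \in \cS$. As in Proposition \ref{prop:key}, we have $\Ext^1_{D_n}(B,M) = 0$ for all $n$, and $\Ext^1_N(B,M) = 0$. Let $\cT$ be the class of finite $N$-modules isomorphic to the quotient of $M$ by a $D_n$-submodule, for some $n$. It is stable under quotients. As $\cd_\ell(N) \leq 1$,
\begin{equation}\label{eqn:T}
\Ext^1_N(B,W) = 0 \quad (B \in \cS, \ W \in \cT).
\end{equation}
By (\ref{eqn:tate}), $\Ext^2_D(X,M)$ has dual $\Hom_D(M,X(1))$ for $X$ finite. So the $D$-module $M$ has a finite quotient $W_0 \neq 0$.

Suppose that $r = \ell$. For $A = \Hom(B,W_0)$, (\ref{eqn:T}) gives $H^1(D,A) = H^1(\bZ_\ell,A^N)$, hence $h^1 = h^0$. By (\ref{eqn:euler}), $B = 0$. So we may take $W = W_0$.

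Suppose that $r \neq \ell$. It suffices to find a nonzero $W \in \cT$ with $\Hom_N(B,W) = 0$ for all $B \in \cS$. Indeed, all the $\Ext^i_N(B,W)$ then vanish, hence so do the $\Ext^i_{D_n}(B,W)$, and we induce $W$ from $D_n$ to $D$. Choose a simple $V \in \cT$, and consider the uniserial modules in $\cT$ with top $V$.

If their lengths are unbounded, then $\cT$ contains all uniserial modules with top $V$. Let $W$ be the one of length $\ell - 1$; its socle is $V(-1)$. If $\Hom_N(B,W) \neq 0$, then $V$ is a composition factor of $B(1)$. So $B(1)$ has a uniserial submodule $W'$ with top $V$. By (\ref{eqn:serre}), $\Ext^1_N(B,W') \neq 0$, contradicting (\ref{eqn:T}).

If the lengths are bounded, let $W$ have maximal length. By (\ref{eqn:serre}), we must show that every extension of $N$-modules
\[ 0 \to B(1) \to E \to W \to 0 \]
splits. Choose $n$ such that this extension and the map $M \to W$ are $D_n$-equivariant. By (\ref{eqn:tate}), the inverse limit of the $\Ext^1_{D_n}(Y,B(1))$ over the finite $Y \subset M$ is dual to $\Ext^1_{D_n}(B,M) = 0$. So each map $Y \to W$ lifts to $E$. The sets of lifts being finite, $M \to W$ lifts as well. The image of this lift lies in $\cT$, and one of its uniserial summands maps onto $W$. That summand lies in $\cT$ and has top $V$. By maximality it maps isomorphically to $W$, which gives the splitting.
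\end{proof}

\begin{theorem}\label{thm:local}
Let $\cS$ be a proper Serre subcategory of $\fmod(D)$. Then $\cd_\ell(D,\cS) = 1$ if $r = \ell$ and $\cS \neq 0$, and $\cd_\ell(D,\cS) = 2$ otherwise.
\end{theorem}

\begin{proof}
The value is $1$ or $2$ by Proposition \ref{prop:key} and Lemma \ref{lem:zero}. By Propositions \ref{prop:key} and \ref{prop:finite}, it is $2$ exactly when there is a nonzero finite $\cS$-local module. For $r = \ell$, this means that $\cS = 0$, by (\ref{eqn:euler}).

Let $r \neq \ell$. Choose a simple $Y \notin \cS$ and a simple $N$-submodule $V$ of $Y$. For $B \in \cS$ simple, $\Hom_N(B,Y) = 0$, since otherwise $D/N$ would fix a nonzero element. So $V$ is not a composition factor of any $B \in \cS$. Take a finite quotient of $N$ over which the injective hull of $V$ is not simple, and let $W$ be the radical of this hull. It has socle $V$ and top $V(1)$, so $\Hom_N(B,W) = 0 = \Hom_N(W,B(1))$. By (\ref{eqn:serre}), extending $W$ to some $D_n$ and inducing to $D$ gives a finite $\cS$-local module.
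\end{proof}

\subsection{Global fields}

Let $k$ be a global field. For a finite module $A$ with dual $A' := \Hom(A,\mu_\ell)$, we use the following parts of the Poitou--Tate theorem \cite[(8.6.7), (8.6.10), (9.2.2)]{NSW}:

\begin{enumerate}
\item[(a)] A class in $H^1(\Gamma_v,A)$ comes from $H^1(\Gamma,A)$ if it is orthogonal to all classes of $H^1(\Gamma,A')$ which vanish at every place other than $v$.
\item[(b)] The groups of everywhere locally trivial classes in $H^2(\Gamma,A)$ and $H^1(\Gamma,A')$ are dual to each other, functorially in $A$.
\item[(c)] $H^i(\Gamma,A) \cong \bigoplus_{v \text{ real}} H^i(\Gamma_v,A)$ for $i \geq 3$.
\end{enumerate}

Note that (c) extends to all modules by taking direct limits. The next lemma serves to remove the obstructions in (a) and (b).

\begin{lemma}\label{lem:sha}
Fix finite modules $Z$ and $B \neq 0$. For a finite module $Y$, let $\Sh(Y) \subset \Ext^1_\Gamma(Y,Z)$ consist of the classes which vanish at almost all places. There is an exact sequence $0 \to Y \to Y' \to B \to 0$ such that the restriction $\Sh(Y') \to \Sh(Y)$ is zero.
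\end{lemma}

\begin{proof}
Let $\Delta$ be the kernel of the action of $\Gamma$ on $B \oplus Y \oplus Z$, and $H := \Hom(B,Y)$. Over a Hilbertian field, finite split embedding problems with abelian kernel are properly solvable \cite[Prop.~16.4.5]{FJ}. So $\Gamma \to \Gamma/\Delta$ lifts to a surjection onto $H \rtimes (\Gamma/\Delta)$. In other words, there is a cocycle $c : \Gamma \to H$ with $c(\Delta) = H$. Let $Y'$ be the corresponding extension. For $\sigma \in \Delta$, the endomorphism $\sigma - 1$ of $Y'$ induces $c(\sigma) : B \to Y$.

Let $0 \to Z \to E' \to Y' \to 0$ have its class in $\Sh(Y')$, and let $E \subset E'$ be the preimage of $Y$. We must show that $E \to Y$ splits. By Chebotarev's theorem, $E' \to Y'$ has a $\sigma$-equivariant section for each single $\sigma \in \Gamma$. Therefore any $\sigma \in \Delta$ acts trivially on $E$, and $\sigma - 1$ induces a map $\tilde c(\sigma) : B \to E$ which lifts $c(\sigma)$ and has the same kernel. Now $\tilde c : \Delta \to \Hom(B,E)$ is a $\Gamma$-equivariant homomorphism, trivial on the kernel of $c|_\Delta$. It thus defines a $\Gamma$-equivariant linear section
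\[ s : \Hom(B,Y) \to \Hom(B,E), \quad \text{with } \Ker \, s(f) = \Ker f \text{ for all } f. \]
For $b \in B \setminus \{0\}$, it follows that $s(f)(b) = s_b(f(b))$ for a unique linear section $s_b : Y \to E$, depending only on the line through $b$. If $b$, $b'$ are linearly independent, then taking $f$ with $f(b') = 0$ shows that $s_{b+b'} = s_b$; likewise $s_{b+b'} = s_{b'}$. So $s_b$ is independent of $b$. It is $\Gamma$-equivariant because $s$ is.
\end{proof}

\begin{proposition}\label{prop:hasse}
Let $M$ be a module such that $\Ext^1_\Gamma(B,M) = 0$ for some finite $B \neq 0$. For every finite module $X$:
\begin{enumerate}
\item[{\rm (i)}] $\Ext^1_\Gamma(X,M) \to \Ext^1_{\Gamma_v}(X,M)$ is surjective for every place $v$.
\item[{\rm (ii)}] $\Ext^2_\Gamma(X,M) \to \prod_v \Ext^2_{\Gamma_v}(X,M)$ is injective.
\end{enumerate}
\end{proposition}

\begin{proof}
For a finite $Y \subset M$, let $Y'$ be given by Lemma \ref{lem:sha} with $Z = X(1)$; note that $\Hom(X,Y)' = \Hom(Y,Z)$. By assumption, the inclusion $Y \to M$ extends to $Y'$.

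(i) A local class comes from $\Ext^1_{\Gamma_v}(X,Y)$ for some $Y$. Its image in $\Ext^1_{\Gamma_v}(X,Y')$ is orthogonal to $\Sh(Y')$, and hence is global by (a). Push it forward to $M$.

(ii) A class in the kernel comes from some $\xi \in \Ext^2_\Gamma(X,Y)$. As $\xi$ vanishes at almost all places, we may enlarge $Y$ so that it vanishes at all places. By (b) and Lemma \ref{lem:sha}, its image in $\Ext^2_\Gamma(X,Y')$ is zero.
\end{proof}

\begin{theorem}\label{thm:global}
Let $k$ be a global field, $\ell \neq p$, and $\cB$ a Serre subcategory of $\cC$. If $\cB$ misses a real place at $\ell$, then $\cd_\ell(k,\cB) = \infty$. If it misses a finite place but no real place at $\ell$, then $\cd_\ell(k,\cB) = 2$. If it misses no place at $\ell$ and $\cM_\ell \not\subset \cB$, then $\cd_\ell(k,\cB) = 1$.
\end{theorem}

\begin{proof}
Let $\cS \subset \fmod(\Gamma)$ correspond to $\cB$. Let $k_\infty$ be the cyclotomic $\bZ_\ell$-extension of $k$ (the constant one for a function field), with $\sqrt{-1}$ adjoined if $\ell = 2$. This is a pro-$\ell$ extension, and $\cd_\ell(k_\infty) \leq 1$ \cite[II.4.2, II.4.4]{Serre-GC}. By Proposition \ref{prop:key}, we have to find the supremum of $\idim_\Gamma(M)$ over the $\cS$-local modules $M$.

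Complex places are never missed, and real places can only be missed at $2$. For $v$ real, every $\bF_2[\Gamma_v]$-module is the sum of a free module and a trivial one. So $v$ is missed at $2$ exactly when all $B \in \cS$ are free over $\bF_2[\Gamma_v]$.

In that case $\bF_2 \notin \cS$, and so $\bF_2$ embeds in an $\cS$-local module $M$ with $M/\bF_2 \in \vec\cS$. As $M/\bF_2$ is $\Gamma_v$-acyclic, we get $H^i(\Gamma_v,M) \neq 0$ for all $i \geq 2$. By (c), $\idim_\Gamma(M) = \infty$.

From now on, assume that no real place is missed, and let $M$ be $\cS$-local. Proposition \ref{prop:hasse} (i) yields
\begin{equation}\label{eqn:v}
\Ext^1_{\Gamma_v}(B,M) = 0 \quad \text{for all $B \in \cS$ and all $v$.}
\end{equation}
If $v$ is real and $\ell = 2$, some $B$ has a trivial direct summand over $\Gamma_v$, so $M$ has none. Thus $M$ is injective over $\Gamma_v$ for every archimedean $v$, and $\idim_\Gamma(M) \leq 2$ by (c).

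Suppose that a finite place $v$ is missed, with witness $W$. By (\ref{eqn:euler}), all the $\Ext^i_{\Gamma_v}(B,W)$ vanish. So the $\Gamma$-module $M$ coinduced from $W$ is $\cS$-local. Moreover, $\Ext^2_\Gamma(X,M)$ is dual to $\Hom_{\Gamma_v}(W,X(1))$, which is nonzero for the regular representation $X$ of a large finite quotient of $\Gamma$. Hence $\cd_\ell(k,\cB) = 2$.

Suppose finally that no place is missed; then $\cS \neq 0$. By (\ref{eqn:v}) and Proposition \ref{prop:finite}, every $\cS$-local module $M$ satisfies $\idim_{\Gamma_v}(M) \leq 1$ for all $v$. Hence $\idim_\Gamma(M) \leq 1$ by Proposition \ref{prop:hasse} (ii). Lemma \ref{lem:zero} gives the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem B]
Since $\cF \not\subset \cB$, either $\cF \cap \cU \not\subset \cB$, and then $\delta(\cB) \geq 2$; or some $\cM_\ell$ is not contained in $\cB$ (possibly with $\ell = p$), and then $\cd(k,\cB) \geq 1$ by Lemma \ref{lem:zero}. Also, $\cd_p(k,\cB) \leq 1$ if $p > 0$. Now combine Theorem A with Theorem \ref{thm:global}.
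\end{proof}

\begin{example}\label{ex:Q}
Let $k = \bQ$.

(i) Suppose that $\cB$ contains only finitely many simple groups killed by some $\ell$. Let $v \neq \ell$ be a prime such that $\Gamma_v$ acts trivially on them and on $\mu_\ell$. By (\ref{eqn:tate}) and (\ref{eqn:euler}), any nontrivial simple $\Gamma_v$-module shows that $v$ is missed. In particular, $\hd(\cC/\cB) = 3$ if $\cB$ is generated by $\bZ/2\bZ$, or by $\bG_m$.

(ii) Let $\cB$ be generated by an elliptic curve $E : y^2 = f(x)$. Its simple finite objects are the composition factors of the $E[\ell]$, so (i) applies. Thus $\hd(\cC/\cB) = \infty$ if the cubic $f$ is irreducible and has only one real root, and $\hd(\cC/\cB) = 3$ otherwise.

(iii) Let $\cB$ consist of the finite groups without composition factor $\bZ/2\bZ$. Every place $v$ splits in some cyclic cubic field, which gives a simple module of order $4$ on which $\Gamma_v$ acts trivially. So $\cB$ misses the same places as $\cF$, that is, none (by Theorem \ref{thm:global}). Hence $\hd(\cC/\cB) = 2$.
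\end{example}

\section{Comparison with the dimension of the whole category}
\label{sec:comp}

\subsection{The maximal pro-$\ell$ extension}

\begin{proposition}\label{prop:converse}
Let $\Gamma$ be a profinite group, $N$ the kernel of its maximal pro-$\ell$ quotient, and $\cS$ the Serre subcategory generated by $\bF_\ell$. If $\cd_\ell(N) = 2$, then $\cd_\ell(\Gamma,\cS) \geq 3$.
\end{proposition}

\begin{proof}
We have $H^1(N,\bF_\ell) = 0$. So, for both $\Gamma$ and $N$, the category $\vec\cS$ consists of the modules on which $N$ acts trivially. It is preserved by restriction and coinduction. Also, every simple $N$-module is a direct summand of the restriction of a simple $\Gamma$-module. By Lemma \ref{lem:formal} (iii), we may therefore assume that $\Gamma = N$.

Suppose that $H^2(N,\bF_\ell) \neq 0$. In the minimal injective resolution $0 \to \bF_\ell \to I^0 \to I^1 \to I^2 \to 0$, the module $I^1$ has no invariants, and $I^0$ is a direct summand of $I^2$. In $\cQ$ we obtain an exact sequence $0 \to I^0 \to I^1 \to I^2 \to 0$ of nonzero objects, with $I^1$ injective by (\ref{eqn:loc}). The first map is essential, because $I^0/\bF_\ell$ is essential in $I^1$ and no nonzero submodule of $I^1$ lies in $\vec\cS$. So $I^0$ is not injective in $\cQ$, and
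\[ \idim_\cQ(I^0) = \idim_\cQ(I^2) + 1 \geq \idim_\cQ(I^0) + 1. \]
Thus $\hd(\cQ) = \infty$.

Suppose that $H^2(N,\bF_\ell) = 0$. Then $J/J^N$ is $\cS$-local for every injective module $J$. For $X$ finite and $i \geq 1$, (\ref{eqn:loc}) gives natural isomorphisms
\[ \Ext^i_\cQ(X,J) \cong \Ext^i_N(X,J/J^N) \cong \Ext^{i+1}_N(X,\bF_\ell) \otimes J^N, \]
and these groups vanish for $i \geq 2$. Choose a finite $W$ with $H^2(N,W) \neq 0$, and an injective resolution $0 \to W \to J^0 \to J^1 \to J^2 \to 0$. Then
\begin{align*}
\Ext^3_\cQ(W^*,W) &\cong \Coker \big( \Ext^1_\cQ(W^*,J^1) \to \Ext^1_\cQ(W^*,J^2) \big) \\
&\cong H^2(N,W) \otimes H^2(N,W) \neq 0. \qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem C {\rm (i)}]
Since $\delta(\cB) \leq \delta(0)$, the first assertion follows from Theorem A and Proposition \ref{prop:key}. If $\cd(k) \leq 2$, then $\hd(\cC) \leq 3$. If moreover $\cd_\ell(k(\ell)) = 2$, then $\ell \neq p$, and Proposition \ref{prop:converse} gives $\hd(\cC/\cB) \geq 4$ for the subcategory $\cB$ generated by $\bZ/\ell\bZ$.
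\end{proof}

\subsection{Finitely generated fields}

The source of infinite dimension is a classical one: a skew group ring of finite global dimension can have a singular ring of invariants.

\begin{proof}[Proof of Theorem C {\rm (ii)}]
The field $k$ is the fraction field of a regular finitely generated $\bZ$-algebra of dimension $d \geq 2$. Regular parameters $t_1, \ldots, t_d$ at a closed point define a valuation of $k$ with finite residue field $\bF_q$, whose value group is freely generated by the values of the $t_i$. Choose a prime $\ell \nmid q(q-1)$. Let $m \geq 2$ be the order of $q$ modulo $\ell$, and $C \subset \bZ_\ell^\times$ the subgroup of order $m$. The action on the $\ell$-power roots of $t_1$ and $t_2$ defines a homomorphism
\[ \rho : \Gamma \to \bZ_\ell^2 \rtimes \bZ_\ell^\times. \]
By ramification theory, a decomposition group of the valuation maps onto $\bZ_\ell(1)^d \rtimes \widehat\bZ$ with kernel of order prime to $\ell$. Let $D$ be the preimage of $\bZ_\ell(1)^2 \rtimes \prod_{r \neq \ell} \bZ_r$. Then $\rho$ maps $D$ onto $G := \bZ_\ell^2 \rtimes C$, with kernel $D'$ of order prime to $\ell$.

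For each group considered below, let $\cS$ be the Serre subcategory generated by the twists $\bF_\ell(j)$ with $m \nmid j$. By Theorem A, it suffices to show that $\cd_\ell(\Gamma,\cS) = \infty$.

We have $\bF_\ell[[G]] \cong \bF_\ell[[x,y]] \rtimes C$, where $C$ acts on $x$ and $y$ by the same faithful character. Taking $C$-invariants identifies $\fmod(G)/\cS$ with the category of modules of finite length over $R := \bF_\ell[[x,y]]^C$. This local ring has dimension $2$ and embedding dimension $m + 1 \geq 3$. So it is not regular, and $\Ext^i_R(\bF_\ell,\bF_\ell) \neq 0$ for all $i$. These groups may be computed among modules of finite length, as the injective hull of $\bF_\ell$ is a union of such modules.

Fix $i$, and a nonzero class in $\Ext^i_{\fmod(G)/\cS}(\bF_\ell,\bF_\ell)$. It is represented by a finite diagram of finite modules, and hence is inflated from $G_n := (\bZ/\ell^n\bZ)^2 \rtimes C$ for some $n$. Let $\Gamma' \supset D$ be the preimage of $G_n$ under the reduction of $\rho$ modulo $\ell^n$. Inflation, restriction and $D'$-invariants give exact functors
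\[ \fmod(G_n) \to \fmod(\Gamma') \to \fmod(D) \to \fmod(G). \]
They preserve $\cS$, and their composite is inflation. It follows that $\Ext^i_{\fmod(\Gamma')/\cS}(\bF_\ell,\bF_\ell) \neq 0$.

Finally, $\Gamma/\Gamma'$ embeds in $(\bZ/\ell^n\bZ)^\times/C$. So the composition factors of $\bF_\ell[\Gamma/\Gamma']$ are twists $\bF_\ell(j)$ with $m \mid j$, and induction from $\Gamma'$ to $\Gamma$ preserves $\cS$. By Lemma \ref{lem:formal} (iii), $\Ext^i_{\fmod(\Gamma)/\cS}(\bF_\ell,\bF_\ell[\Gamma/\Gamma']) \neq 0$. As $i$ is arbitrary, the proof is complete.
\end{proof}

\begin{example}
Over $k = \bF_2(x,y)$ we have $\hd(\cC) = 4$. Taking $q = 2$ and $\ell = 3$ above, we see that inverting the isogenies with kernel $\mu_3$ yields a category of infinite homological dimension.
\end{example}

\end{document}
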